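# Persistence of small clusters in the adhesion model with fractional Brownian initial velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider particles carried by the $d$-dimensional Burgers flow in the limit of zero viscosity. The initial velocity is an isotropic potential fractional Brownian field with Hurst parameter $H$. We prove that at every positive time all mass is concentrated in point clusters. Our main object is the persistence exponent $\theta$ of the probability that the cluster of a tagged particle still has bounded mass at a large time. Vergassola, Dubrulle, Frisch and Noullez predicted, from a convex hull version of the model, that the number of clusters of mass greater than $m$ behaves as $m^{-H}$ in every dimension. This corresponds to $\theta=d$. We prove that $0<\theta<2$ for all $d\ge2$ and all $H$, and that $\theta\le1$ in the plane. Thus the law $m^{-H}$ fails for the actual particle dynamics in every dimension above one. The proofs use a two-sided persistence bound for the initial potential and a Sobolev estimate for the dependence of particle paths on that potential.

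## 1. The problem and the results

***Introduction.*** Let $0<H<1$, $\kappa=1+H$, and

$$\psi(q)=\int_{\mathbb R^d}(e^{i\zeta\cdot q}-1-i\zeta\cdot q)\,|\zeta|^{-d/2-\kappa}Z(d\zeta),\tag{1}$$

where $Z$ is the Fourier transform of real white noise. For $d=1$ this is a multiple of two-sided integrated fractional Brownian motion. For a function $g$ put

$$g^{[\rho]}(q)=\rho^{-\kappa}g(\rho q),\qquad g_p(q)=g(p+q)-g(p)-\nabla g(p)\cdot q .$$

Both $\psi^{[\rho]}$ and $\psi_p$ have the law of $\psi$.

The *adhesion model* [6] describes particles of unit initial density which move according to

$$\dot X=u(t,X),\qquad \partial_tu+(u\cdot\nabla)u=\nu\Delta u,\qquad u(0,\cdot)=\nabla\psi,$$

in the limit $\nu\to0$. Let $X_t(p)$ be the limiting position of the particle that starts at $p$. Particles that meet stay together. A *cluster* at time $t$ is a level set of $X_t$, and its mass is its Lebesgue measure. Let $V_t(p)$ be the mass of the cluster containing $p$, and write $V_t=V_t(0)$.

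We study the persistence probability $P_T=P(V_T\le1)$ and its exponents

$$\theta=\liminf_{T\to\infty}\frac{\ln 1/P_T}{\ln T},\qquad \bar\theta=\limsup_{T\to\infty}\frac{\ln 1/P_T}{\ln T}.$$

By self-similarity, $P_T=P(V_1\le T^{-d/(1-H)})$, so $P_T$ is also the fraction of mass held in small clusters. The *mass function* $N(m)=E[V_1^{-1};V_1>m]$ is the mean number per unit volume of clusters heavier than $m$. Its small-mass exponent is

$$\beta=\limsup_{m\to0}\frac{\ln N(m)}{\ln 1/m}.$$

***Background.*** As recalled in [11], interest in the persistence of integrated fractional Brownian motion arose from the case $d=1$ of this model. She, Aurell and Frisch [13] conjectured that the particles which have not collided form a set of dimension $H$, and that $N(m)$ behaves as $m^{-H}$. The Brownian case was solved by Sinai [14] and Bertoin [3]. For general $H$, Handa [7] bounded the dimension from below. Molchan [10] determined it by showing that the two-sided persistence exponent of $\psi$ is $1-H$.

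For $d\ge2$ the motion of mass inside the shocks matters, and two rules are in use; see [2, 15]. The *convex hull rule* sends $p$ to the gradient at $p$ of the convex hull of $|q|^2/2+t\psi(q)$. It is easy to compute, but it allows clusters to split. The other rule is the limit $X_t$ defined above, for which the density obeys the continuity equation. This limit was constructed by Bogaevsky [5]; see also [8, 9]. The two rules agree for $d=1$.

***Motivation.*** The central statistical question for the model is the form of $N(m)$. The Press–Schechter heuristic [12] gives $\theta=1$. Vergassola, Dubrulle, Frisch and Noullez [16], working with the convex hull rule, predicted instead that the law $m^{-H}$ holds in every dimension, which means $\theta=d$. We know of no rigorous result on the mass function of $X_t$ for the data (1) with $d\ge2$.

***Results and comments.*** Throughout, $d\ge2$ and $0<H<1$.

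**Statement 1.1** (*Complete clustering*). There is $c_0=c_0(d,H)\in(0,1)$ such that

$$P\big(X_T\text{ is not constant on }[-1,1]^d\big)\le CT^{-c_0}.\tag{2}$$

In particular $\theta\ge c_0$. Almost surely, the mass distribution is purely atomic for all $t>0$.

**Statement 1.2** (*Persistence of small clusters*).

a) $\theta\le 2-c_0$ and $\bar\theta\le(2-c_0)\,d/(d-1)$.

b) If $d=2$, then $\theta\le1$.

**Consequence 1.3** (*Failure of the law $m^{-H}$*). We have $\beta=1-(1-H)\theta/d$. Hence

$$H\le 1-\frac{2(1-H)}d<\beta<1 ,$$

and $\beta\ge(1+H)/2$ in the plane. For $d\ge3$ there is $c>0$ such that $P(V_1\le m)\ge m^{1-H-c}$ for all small $m$.

**Remark 1.4.** a) In the plane, the lower bound on $\beta$ is exactly the Press–Schechter value.

b) The reason for the excess of small clusters is geometric. On the line, a cluster that enters a shock merges with the mass already there. For $d\ge2$ a shock is a surface, and a cluster can slide along it without meeting other mass.

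c) We do not prove that $\theta=\bar\theta$, and we do not determine $\theta$. Nothing is claimed here about the convex hull rule.

The main tool is the following deterministic lemma. The class $\mathcal F$ of potentials is defined in Section 2.

**Lemma 1.5** (*Sobolev dependence on the potential*). Let $g,h\in\mathcal F$, with $h$ bounded. Let $x_\lambda(t)$, $t\ge s>0$, be the path of the limiting flow with potential $g+\lambda h$ that starts from a fixed point at time $s$. Then for $T>s$ the function $\lambda\mapsto x_\lambda(T)/T$ is absolutely continuous, and

$$\int_0^1\big|\partial_\lambda x_\lambda(T)/T\big|^2d\lambda\le 2(\sup h-\inf h)/s .$$

The map $p\mapsto X_T(p)$ is constant on clusters of full total measure, so it is singular. Lemma 1.5 says that the dependence on the potential is not. This lets us move a cluster off the countably many positions occupied by distant mass.

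## 2. Auxiliary statements

We write $B_r$ for the closed ball of radius $r$ about $0$. Fix $0<\gamma<H<\gamma'<1$ and put

$$\|g\|=\sup_{q\ne q'}\frac{|\nabla g(q)-\nabla g(q')|}{|q-q'|^{\gamma}(1+|q|+|q'|)^{\gamma'-\gamma}} .$$

Let $\mathcal F$ be the class of $C^1$ functions with $\nabla g(0)=0$ and $\|g\|<\infty$. Additive constants do not affect the flow, and we take $g(0)=0$ unless a perturbation has been added. A superscript shows the potential when necessary. For $a,s>0$,

$$X^g_t(p+q)=p+t\nabla g(p)+X_t^{g_p}(q),\qquad X_t^{ag(s\,\cdot)}(q)=s^{-1}X^g_{as^2t}(sq).\tag{3}$$

We use the coordinates $\sigma=-1/t$, $\xi=x/t$. Put

$$w_q(\sigma,\xi)=\xi\cdot q+\sigma|q|^2/2-g(q),\qquad W=\max_qw_q,$$

and let $M(\sigma,\xi)$ be the set of maximizers. A *trajectory* is a locally Lipschitz solution of

$$d\xi/d\sigma\in-\operatorname{conv}M(\sigma,\xi).\tag{4}$$

The *gap* $\Gamma_t(q)=\inf_\xi(W-w_q)(-1/t,\xi)$ is the height of $g+|\cdot|^2/2t$ above its convex hull at $q$. It is nondecreasing in $t$, because the Jensen gaps of $|\cdot|^2/2t$ decrease.

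**Statement 2.1** (*The limiting flow*; cf. [5, 8]). Let $g\in\mathcal F$.

a) Exactly one forward trajectory starts from each point. The distance between two trajectories does not increase. The flow maps $\Phi_{\sigma,\sigma'}$ are locally uniform limits of homeomorphisms.

b) For each $p$ there is exactly one trajectory with $X_t(p):=t\xi(-1/t)\to p$ as $t\to0$. It is the limit of the viscous paths and is continuous in $(p,g)$. If $\|g\|\le K$ and $t\le t_0$, then

$$|X_t(p)-p|\le Ct(1+|p|)^{\gamma'},\qquad |x-q|\le Ct(1+|x|)^{\gamma'}\quad\text{for }q\in M(-1/t,x/t).\tag{5}$$

Moreover, $X_t$ is onto and is $\gamma$-Hölder on bounded sets. The constants depend only on $K$, $t_0$ and the set.

c) Let $y(\sigma)$ be a Lipschitz curve such that, for almost every $\sigma$, the set $\operatorname{conv}M(\sigma,y(\sigma))$ contains the ball of radius $r$ about $-\dot y$. Then the distance from any trajectory to $y$ decreases at rate at least $r$ until it vanishes, and then stays zero.

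*Proof.* Adding the inequalities which express $q\in M(\sigma,\xi)$ and $q'\in M(\sigma,\xi')$ gives $(\xi-\xi')\cdot(q-q')\ge0$. This extends to the convex hulls and proves contraction and forward uniqueness. Taking $\xi'=y$ and $q'=-\dot y+r(\xi-y)/|\xi-y|$ proves c).

A maximizer satisfies $x=q+t\nabla g(q)$, so $\dot X\in\operatorname{conv}\nabla g(M)$. This gives (5).

By the Hopf–Cole formula, the viscous velocity is the mean of $(x-q)/t$, or equally of $\nabla g(q)$, under the weight $\exp(w_q/2\nu)$. It obeys the same growth bound, and the weight concentrates on $M$ as $\nu\to0$. The viscous paths are therefore precompact. Their limits solve (4), since $M$ is upper semicontinuous. The viscous flows are homeomorphisms.

Now let $p$ lie in a bounded set, take any solution starting from $p$, and put $U=\sup_{s\le t}|X_s-p-s\nabla g(p)|$. The maximizers up to time $t$ satisfy $|q-p|\le U+Ct|q-p|^\gamma$. Hence $U\le Ct(U+t^{1/(1-\gamma)})^\gamma$, and so $U\le Ct^{1/(1-\gamma)}$. By contraction, for $s\le t$,

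$$|X_t(p)-X_t(p')|\le C(t/s)\big(|p-p'|+s|p-p'|^\gamma+s^{1/(1-\gamma)}\big).$$

Letting $s\to0$ with $p=p'$ gives uniqueness. The choice $s=\min(t,|p-p'|^{1-\gamma})$ gives the Hölder bound. Continuity in $g$ follows from compactness and uniqueness. Finally, a continuous map satisfying (5) is onto. ∎

The Cameron–Martin space $\mathbf H$ of $\psi$ consists of the functions $h$ obtained from (1) by replacing $Z(d\zeta)$ with $f(\zeta)d\zeta$, $f\in L^2$. Its norm is $\|h\|_{\mathbf H}=\|f\|_2$. It contains $h_0$, the recentred version of any smooth compactly supported $h$.

**Statement 2.2** (*Gaussian inequalities*).

a) [1] For $h\in\mathbf H$ and any measurable set $S$,

$$\Big|\sqrt{\ln1/P(\psi+h\in S)}-\sqrt{\ln1/P(\psi\in S)}\Big|\le\|h\|_{\mathbf H}/\sqrt2 .$$

b) [4] If $|F(g+h)-F(g)|\le L\|h\|_{\mathbf H}$ for all $h\in\mathbf H$, then $P(\pm(F(\psi)-EF(\psi))\ge z)\le e^{-z^2/2L^2}$ for $z>0$.

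**Statement 2.3.** We have $E\|\psi\|^2<\infty$. For $h\in\mathbf H$ and $\varepsilon>0$, we have $P(\|\psi-h\|<\varepsilon)>0$ and

$$\sum_{j\in\mathbb Z}\|h^{[2^j]}\|^2\le C\|h\|^2_{\mathbf H}.\tag{6}$$

*Proof.* Kolmogorov's criterion and scaling give $\|\psi\|<\infty$ almost surely, and Fernique's theorem gives the moments. The same holds with $\gamma,\gamma'$ closer to $H$. Thus $\psi$ lies in a separable subspace, and the support theorem [4] applies.

Let $f_j$ be the part of $f$ on $2^j\le|\zeta|<2^{j+1}$, and let $h^{(j)}$ be the corresponding part of $h$. By the Cauchy–Schwarz inequality,

$$|\nabla h^{(j)}|\le C2^{-jH}\|f_j\|_2,\qquad|\nabla^2h^{(j)}|\le C2^{j(1-H)}\|f_j\|_2.\tag{7}$$

Hence $\|h^{(j)}\|\le C\min(2^{-j(H-\gamma)},2^{j(\gamma'-H)})\|f_j\|_2$. Dyadic scaling shifts the index $j$, so (6) follows from Young's inequality. ∎

## 3. Proof of the results

### Proof of Lemma 1.5

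Take a partition $0=\lambda_0<\dots<\lambda_n=1$ and put $\Delta_j=\lambda_{j+1}-\lambda_j$. Let $\xi_j$ be the trajectory for $g+\lambda_jh$. For almost every $\sigma$, the vector $-\dot\xi_j$ is the barycentre of a probability measure $m_j$ on the corresponding maximizers.

If $q$ and $q'$ are maximizers for the indices $j$ and $j+1$, then adding the two inequalities of maximality gives

$$(\xi_{j+1}-\xi_j)\cdot(q'-q)\ge\Delta_j\,(h(q')-h(q)).$$

Integrate over $m_j\otimes m_{j+1}$, divide by $\Delta_j$, and sum over $j$. The right-hand side telescopes:

$$\frac d{d\sigma}\sum_j\frac{|\xi_{j+1}-\xi_j|^2}{\Delta_j}\le2\int h\,d(m_0-m_n)\le2(\sup h-\inf h).$$

The sum vanishes at $\sigma=-1/s$, and the time interval has length less than $1/s$. The resulting bound holds for every partition, so F. Riesz's characterization of $W^{1,2}$ proves the lemma. ∎

### Proof of Statement 1.1

***Step 1. A trap.*** We construct a smooth function $h_*$ and numbers $\varepsilon_0>0$, $r_0\in(0,1/4]$ with the following properties. The function $h_*$ is supported in $B_1\setminus B_{1/4}$, it satisfies $-1\le h_*\le0$, and

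$$\|g\|\le\varepsilon_0\quad\Longrightarrow\quad X_1^{g+h_*}\text{ is constant on }B_{r_0}.\tag{8}$$

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Let $q_0,\dots,q_d$ be the vertices of a regular simplex with centre $0$ and circumradius $1/2$. For a small $\delta=\delta(d)$ put $h_*=-\sum_i\chi((\cdot-q_i)/\delta)$.

For the potential $g+h_*$, let $C_i=\max_{|q-q_i|\le\delta}w_q$. This function differs from $\xi\cdot q_i+\sigma/8$ by a function with Lipschitz constant $O(\delta)$. Therefore the equations $C_0=\dots=C_d$ have a unique solution $\xi=y(\sigma)$, and $\dot y=O(\delta)$. For $g=0$ we have $y=0$ by symmetry. In general $y=O(\|g\|)$.

Let $-2\le\sigma\le-1$. Along $y$ we have $C_i\ge3/4-O(\|g\|)$, while $w_q\le O(\|g\|)$ for $q$ outside the balls $q_i+B_\delta$. So $M(\sigma,y)$ meets each of these balls. Its convex hull then contains the ball of radius $1/(4d)$ about $-\dot y$. By Statement 2.1c), all trajectories within $1/(4d)$ of $y$ at $\sigma=-2$ have merged by $\sigma=-1$.

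For $g=0$, symmetry and uniqueness give $X_{1/2}(0)=0$. Continuity in $(p,g)$ now proves (8).

***Step 2. Many scales.*** Choose $j_0$ with $2^{j_0}r_0\ge\sqrt d$, and put

$$F=\sum_{j=j_0+1}^{j_0+n}\big(\varepsilon_0-\|\psi^{[2^j]}-h_*\|\big)_+ .$$

By Statement 2.3, $EF=cn$ with $c>0$, and $F$ has Lipschitz constant $C\sqrt n$ along $\mathbf H$. Hence $P(F=0)\le e^{-c'n}$.

If $F>0$, then (3) and (8) show that the cube $[-1,1]^d$ has merged by time $2^{(j_0+n)(1-H)}$. This proves (2).

It follows that $P(V_t=0)=0$ for each $t>0$. By stationarity and Fubini's theorem, almost every particle lies in a cluster of positive mass at all rational times. Since clusters only grow, this holds at all times. ∎

### A lower bound for the separation of neighbouring particles

For $\varepsilon,t_0>0$ and $0<r\le1$, put

$$\mathcal G=\{g\in\mathcal F:\ \|g\|\le\varepsilon,\ \Gamma_{t_0}>1\text{ on }B_1\},\qquad \eta_T(g)=|X^g_T(re_1)-X^g_T(0)|/T .$$

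For $g\in\mathcal G$, the whole unit ball has been absorbed by shocks at time $t_0$, with a margin.

**Lemma 3.1.** Given $\varepsilon$, $r$ and $b>d/(d-1)$, there are $t_0,\Lambda>0$ with the following property. For all large $T_*$, the interval $[T_*,T_*^b]$ contains a time $T$ such that

$$E[\eta_T(\Lambda\psi);\ \Lambda\psi\in\mathcal G]\ge T^{-1}(\ln T)^{-2}.\tag{9}$$

*Proof.* ***Step 1. Two-sided persistence.*** Put $\phi_R(q)=1+|q|+R^{H-1}|q|^2$. We claim that

$$P(\psi>-3\phi_R\text{ on }B_R)\le R^{-d(1-H)+o(1)},\qquad R\to\infty.\tag{10}$$

For $d=1$ this is the exponent found in [10].

A smooth function that vanishes near $0$ and equals $7|q|$ outside $B_1$ belongs to $\mathbf H$, since its dyadic pieces have norms $O(2^{-jH})$. By Statement 2.2a), it suffices to bound $P(E_0)$, where

$$E_p=\{\psi_p(q)>|q|-3R^{H-1}|q|^2\ \text{ for }1\le|q|\le R\}.$$

Suppose $E_p$ and $E_{p'}$ hold for distinct $p,p'\in\mathbb Z^d\cap B_{R/2}$. Adding the inequalities for $\psi_p(p'-p)$ and $\psi_{p'}(p-p')$ shows that the values of $\nabla\psi(q)+6R^{H-1}q$ at $p$ and $p'$ are more than $2$ apart. So the number of such points is at most $C(R^H+\sup_{B_R}|\nabla\psi|)^d$, whose mean is $O(R^{dH})$. By stationarity, $P(E_0)\le CR^{dH-d}$.

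***Step 2. Persistence on many scales.*** Fix $\alpha<d(1-H)$. Let $\vartheta$ be the reciprocal of a large integer, let $R^\vartheta$ be a large power of $2$, and put $Q=R^{1+2\vartheta}$. Call the index $k$ *bad at* $p$ if $g=(\psi_p)^{[Q^{-k}]}$ satisfies $\|g\|>K$, or $g>-1$ on $B_R$. We show that, for suitable $\vartheta,R,K$,

$$P(n\text{ given consecutive indices are all bad at }p)\le3Q^{-\alpha n}.\tag{11}$$

Take $p=0$. Write $\psi^{[Q^{-k}]}=U_k+Y_k$, where $U_k$ contains the frequencies $R^{-1-\vartheta}\le|\zeta|<R^\vartheta$ of the rescaled field. The $U_k$ are independent and identically distributed, and $U_k$ is independent of $Y_k$. Put $|Y|_R=\sup_{B_R}|Y|/\phi_R$.

Let $\psi^>$ and $\psi^<$ be the parts of (1) with $|\zeta|\ge1$ and $|\zeta|<1$. The Gaussian seminorms $\sup|\psi^>(q)|/|q|$ and $\sup_{B_1}|\psi^<(q)|/|q|^2$ are finite. Scaling therefore gives $E|Y_k|_R^2\le CR^{-c}$, with $c=2\vartheta\min(H,1-H)$.

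By (7),

$$|h^{(j)}|_R\le C\min\big(2^{-jH},(2^jR)^{1-H}\big)\|f_j\|_2 .$$

The sum of these coefficients over $j$ outside the band is $O(R^{-c/2})$. By Young's inequality, $(\sum_k|Y_k|_R^2)^{1/2}$ has Lipschitz constant $O(R^{-c/2})$ along $\mathbf H$.

Statement 2.2b) now shows that, for large $R$, the probability that more than $\vartheta n$ of the indices have $|Y_k|_R>1$ is at most $Q^{-dn}$. In the same way, by (6), for large $K$ the probability that more than $\vartheta n$ indices have $\|\psi^{[Q^{-k}]}\|>K$ is at most $Q^{-dn}$.

Outside these two events, if all indices are bad, then $U_k>-2\phi_R$ on $B_R$ for at least $(1-2\vartheta)n$ of them. Also

$$P(U_k>-2\phi_R\text{ on }B_R)\,P(|Y_k|_R\le1)\le P(\psi>-3\phi_R\text{ on }B_R).$$

By (10) and independence, the remaining probability is at most

$$2^n\big(R^{-d(1-H)+o(1)}\big)^{(1-2\vartheta)n}.$$

This is at most $Q^{-\alpha n}$ if $\vartheta$ is small and $R$ is large, which proves (11).

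***Step 3. An index that is not bad gives a gap.*** Suppose that $\|g\|\le K$ and $g(q^*)\le-1$ for some $q^*\in B_R$. For a small $\delta$, write any $p\in B_{2\delta}$ as $\delta q^*+(1-\delta)q'$, where $q'=O(\delta)$.

The convex hull of $g+|\cdot|^2/2R^2$ at $p$ is at most $-\delta/2+O(\delta^{1+\gamma})$. The function itself is $O(\delta^{1+\gamma})$ at $p$. So we can fix $\delta=\delta(K,R)$ such that $\Gamma_{R^2}\ge\delta/4$ on $B_{2\delta}$.

Put $a=8/\delta$. For $|p|\le s\le\delta$ we have $\|ag_p(s\,\cdot)\|\le CaKs^{1+\gamma}$. Fix $s$ so small that this is at most $\varepsilon$, and put $t_0=R^2/(as^2)$. Then

$$ag_p(s\,\cdot)\in\mathcal G\quad\text{for all }|p|\le s.\tag{12}$$

***Step 4. Covering a segment.*** Divide $[0,rse_1]$ into $Q^k$ equal intervals of *level* $k$. Call an interval of level $k$ with left end $p$ *good* if

$$a(\psi_p)^{[Q^{-k}]}(s\,\cdot)\in\mathcal G .$$

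This field has the law of $\Lambda\psi$, where $\Lambda=as^\kappa$. By (3), the increment of $X_1$ over the interval has length $sQ^{-k}T_k\eta_{T_k}$. Here $T_k=Q^{k(1-H)}/(as^2)$, and $\eta_{T_k}$ is computed for this field.

Choose $d/(d-1)<b'<b$ and let $n=\lfloor b'k_0\rfloor$. Call an interval of level $n$ *uncovered* if it lies in no good interval of level $k\in[k_0,n]$. By (12), all these indices are then bad at its left end. By (11), the mean number of uncovered intervals is at most $3Q^{n-\alpha(n-k_0)}$.

The map $X_1$ is almost surely locally Hölder of every order $\gamma_1<H$; this is Statement 2.1b) with $\gamma_1$ in place of $\gamma$. Take $\alpha$ close to $d(1-H)$ and $\gamma_1$ close to $H$, so that $b'(1-\gamma_1)<\alpha(b'-1)$. Then the sum of the increments over the uncovered intervals tends to zero in probability as $k_0\to\infty$.

The maximal good intervals of levels in $[k_0,n]$, together with the uncovered intervals, partition the segment. Further, $X_1(rse_1)\ne X_1(0)$ with positive probability. Otherwise stationarity would make $X_1$ constant on $rs\mathbb Ze_1$, contradicting (5). The triangle inequality therefore gives, for large $k_0$,

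$$\sum_{k=k_0}^nT_k\,E[\eta_{T_k}(\Lambda\psi);\Lambda\psi\in\mathcal G]\ge c>0 .$$

The sum has $O(k_0)$ terms, so one of them gives (9). ∎

By (3), replacing $\psi$ with $\Lambda\psi$ only changes the unit of time. This does not affect the exponents, so below we take $\Lambda=1$.

### Proof of Statement 1.2a)

***Step 1. Hidden perturbations.*** Let $g\in\mathcal G$ and $T\ge t_0$. Let $h\in\mathcal F$ be supported in $B_1$, with $-1\le h\le0$ and $\|h\|\le K_1$.

For $t\ge t_0$ the gap of $g$ exceeds $1$ on $B_1$. Hence $g$ and $g+h$ have the same maximizers at these times. For $t\le t_0$, by (5), the maximizers along the path of a particle with $|p|>L=L(t_0,K_1)$ lie outside $B_1$, for both potentials. Therefore $X_T^{g+h}=X_T^g$ outside $B_L$.

Let $\mathcal A$ be the set of $\xi$ such that $T\xi$ is an atom of the mass distribution for $g$ at time $T$. This set is countable and does not depend on $h$. We conclude that

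$$X_T^{g+h}(p)/T\notin\mathcal A\quad\Longrightarrow\quad V_T^{g+h}(p)\le|B_L|.\tag{13}$$

***Step 2. Moving a particle.*** Take $\varepsilon=\varepsilon_0$, $r=r_0$, $p_1=0$, $p_2=re_1$ and $T\ge\max(1,t_0)$. For $g\in\mathcal G$ put

$$f_i(\lambda)=X_T^{g+\lambda h_*}(p_i)/T,\qquad 0\le\lambda\le1 .$$

The points $p_i$ lie outside the support of $h_*$. By (5), their paths do not depend on $\lambda$ up to some time $s>0$, uniformly in $g$. Lemma 1.5 then gives $\int_0^1|f_i'|^2\le C$.

By (8), $f_1(1)=f_2(1)$, while $|f_1(0)-f_2(0)|=\eta_T(g)$. So $\int_0^1|f_i'|\ge\eta_T(g)/2$ for one of the two indices.

An absolutely continuous function has derivative zero almost everywhere on the preimage of a countable set. By the Cauchy–Schwarz inequality,

$$\sum_{i=1,2}|\{\lambda:f_i(\lambda)\notin\mathcal A\}|\ge c\,\eta_T(g)^2.\tag{14}$$

***Step 3. Averaging.*** Let $T$ satisfy (9). By (13), (14) and (2),

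$$\sum_{i}\int_0^1P\big(V_T^{\psi+\lambda h_*}(p_i)\le|B_L|\big)\,d\lambda\ \ge\ c\,E[\eta_T^2;\psi\in\mathcal G]\ \ge\ c\,\frac{E[\eta_T;\psi\in\mathcal G]^2}{P(\eta_T>0)}\ \ge\ T^{-2+c_0-o(1)} .$$

Statement 2.2a) removes the shift $\lambda h_*$ at the cost of a factor $T^{o(1)}$. By stationarity and scaling, $P(V_T(p_i)\le|B_L|)=P_{cT}$. Thus

$$P_{cT}\ge T^{-2+c_0-o(1)}$$

for some $T$ in every interval $[T_*,T_*^b]$ with $T_*$ large. This proves the bound on $\theta$. Since $P_T$ is nonincreasing, also $\bar\theta\le b(2-c_0)$. Now let $b\downarrow d/(d-1)$. ∎

### Proof of Statement 1.2b)

Let $d=2$. We construct perturbations on which the final position of a cluster depends in a Lipschitz way. This replaces $\eta_T^2$ in (14) by $\eta_T$.

Take $r=1/4$ and a small absolute constant $\varepsilon$. Let $g\in\mathcal G$ and $T>\max(t_0,2)$. The constants in $O(\cdot)$ are absolute. We shall twice use the following observation.

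(∗) If a potential is lowered, and $W$ does not change along one of its trajectories, then that curve is also a trajectory of the lowered potential.

Indeed, the old maximizers remain maximizers along the curve.

***Step 1. A circular shock.*** Put $\bar g=g-\frac12\chi(\cdot/\varepsilon)$, and mark the objects associated with $\bar g$ by a bar. Let $A=\max_{|q|\le\varepsilon}\bar w_q$, so that $\bar W=\max(A,W)$.

Consider the *window* $-2\le\sigma\le-1/16$, $|\xi|\le3$. There $A=1/2+O(\varepsilon)$, the Lipschitz constant of $A$ is $O(\varepsilon)$, and

$$M\subset\xi/|\sigma|+B_{O(\varepsilon)},\qquad W=|\xi|^2/(2|\sigma|)+O(\varepsilon).$$

Let $|\sigma+1|\le\varepsilon$. The function $W-A$ is negative on $B_{1/2}$ and positive outside $B_2$. In between, its radial derivative is at least $1/3$. So $D_\sigma=\{\xi:A\ge W\}$ is bounded by a curve $\xi=\varrho(\sigma,\omega)\omega$, $|\omega|=1$, where $\varrho=1+O(\varepsilon)$ is uniformly Lipschitz. Put

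$$F(\sigma,\omega)=\bar\Phi_{\sigma,-1/T}(\varrho(\sigma,\omega)\omega).$$

This function is uniformly Lipschitz too.

Follow the $g$-trajectory of the particle $p_1=0$ or $p_2=re_1$. At $\sigma=-1/2$ we have $A>W$ on it. At $\sigma=-1/T$ we have $A<W$, by the gap condition. Let $(\sigma^*,\xi^*)$ be its last point with $A=W$. By (∗), from then on it is a $\bar g$-trajectory.

At $(\sigma^*,\xi^*)$ there is a $\bar g$-maximizer $a\in B_\varepsilon$. Along the line $\xi=\xi^*+(\sigma^*-\sigma)a$, each difference $\bar w_q-\bar w_a$ has derivative $|q-a|^2/2\ge0$. So for $\sigma\le\sigma^*$ this line is a $\bar g$-trajectory, and it lies in $\{A\ge W\}$. Consequently, both points $X_T^g(p_i)/T$ belong to $\bar\Phi_{\sigma,-1/T}(D_\sigma)$.

By Statement 2.1a), each linear functional of $\bar\Phi_{\sigma,-1/T}$ attains its extrema over $D_\sigma$ on the boundary. Hence $\int|\partial_\omega F|\,d\omega\ge\eta_T(g)$. Since $F$ is Lipschitz,

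$$|\{\omega:F(\sigma,\omega)\notin\mathcal A\}|\ge c\,\eta_T(g)\qquad\text{for }|\sigma+1|\le\varepsilon.\tag{15}$$

***Step 2. A trap on the shock.*** Let $e$ run through a finite $\varepsilon$-net of the unit circle. Put $q_{1,2}=\frac38e\pm\frac{\sqrt3}8e^\perp$. The triangle $0,q_1,q_2$ is equilateral, with centre $e/4$ and inradius $1/8$, and $|q_i|^2=3/16$. For $\lambda\in[0,1/20]^2$ put

$$g^{e,\lambda}=\bar g-\sum_{i=1,2}\Big[\tfrac15\chi\Big(\frac{\cdot-q_i}\varepsilon\Big)+\lambda_i\chi\Big(\frac{\cdot-q_i}{2\varepsilon}\Big)\Big].$$

Let $C_i$ be the maximum of $w_q$ over $|q-q_i|\le\varepsilon$ for the potential $g^{e,0}$. In the window, the full maximum for $g^{e,\lambda}$ equals

$$\max(W,\ A,\ C_1+\lambda_1,\ C_2+\lambda_2).$$

Take $z=(\sigma,\varrho\omega)$ with $|\sigma+1|\le\varepsilon$ and $|\omega-e|\le\varepsilon$. Choose $\lambda$ so that all four functions agree at $z$:

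$$\lambda_i=A(z)-C_i(z)=3/160+O(\varepsilon).$$

Within distance $O(\varepsilon)$ of $(-1,e)$, the map $(A-W,A-C_1,A-C_2)$ differs from a linear map by a map with Lipschitz constant $O(\varepsilon)$. The rows of the linear map are $-(1/2,e)$ and $-(3/32,q_i)$, and they are independent. Hence $(\sigma,\omega)\mapsto\lambda$ is bi-Lipschitz.

***Step 3. A cluster arrives at $z$.*** The equations $A=C_1+\lambda_1=C_2+\lambda_2$ define a curve $y$ through $z$ with $\dot y=-e/4+O(\varepsilon)$. During a time $\varepsilon$ before $z$, the difference $W-A$ grows along $y$ at rate $1/4+O(\varepsilon)$. So it is negative there, and the maximizers on $y$ include points within $\varepsilon$ of each of $0,q_1,q_2$.

By Statement 2.1c), a ball of radius $\varepsilon/10$ is carried to $z$ in time $\varepsilon$. By Statement 2.1b), the particles that arrive at $z$ include a ball of fixed radius in a fixed bounded region.

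***Step 4. The cluster then moves as for $\bar g$.*** Follow the $\bar g$-trajectory from $z$ up to $\sigma=-1/16$. Its velocity lies within $O(\varepsilon)$ of the segment $[0,-\xi/|\sigma|]$. Hence it stays in the window, and Gronwall's inequality gives $\dot\xi\cdot e^\perp=O(\varepsilon)$.

Let $a=O(\varepsilon)$ and $a'=e+O(\varepsilon)$ be $\bar g$-maximizers at $z$. After a time $\tau$, with displacement $\Delta\xi$, the increments are

$$\Delta\big(\tfrac58\bar w_a+\tfrac38\bar w_{a'}\big)=\tfrac38\,e\cdot\Delta\xi+\tfrac3{16}\tau+O(\varepsilon\tau),\qquad \Delta C_i=\tfrac38\,e\cdot\Delta\xi+\tfrac3{32}\tau+O(\varepsilon\tau).$$

Therefore $\bar W>C_i+\lambda_i$ on this part of the trajectory after $z$.

At $\sigma=-1/16$, for $|q-q_i|\le2\varepsilon$ and all $\xi$,

$$\bar W\ge\tfrac78\bar w_0+\tfrac18\bar w_{8q}\ge\bar w_q+\tfrac{25}{64}-O(\varepsilon).$$

So the gap of $\bar g$ at these points exceeds $1/4$ from this time on. The potential has been lowered there by at most $1/4$, so these points are never maximizers again.

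By (∗), the cluster follows the $\bar g$-trajectory, and at time $T$ it is at $\xi=F(\sigma,\omega)$.

***Step 5. Averaging.*** The perturbations $h_{e,\lambda}=g^{e,\lambda}-g$ do not depend on $g$. They are bounded in $\mathbf H$ up to additive constants, and (13) applies to them. Combining (15) with Steps 2–4, and enlarging $L$ if necessary, we get

$$\sum_e\int_{[0,1/20]^2}\int_{B_L}P\big(V_T^{\psi+h_{e,\lambda}}(p)\le|B_L|\big)\,dp\,d\lambda\ \ge\ c\,E[\eta_T;\psi\in\mathcal G].$$

By Lemma 3.1 and Statement 2.2a), $P_{cT}\ge T^{-1-o(1)}$ for arbitrarily large $T$. ∎

### Proof of Consequence 1.3

Put $G(m)=P(V_1\le m)$. By scaling,

$$\liminf_{m\to0}\frac{\ln G(m)}{\ln m}=\frac{(1-H)\theta}d .$$

This number lies in $(0,1)$ by Statements 1.1 and 1.2. Since $V_1>0$ almost surely, splitting its range dyadically gives

$$N(m)\le\sum_{k\ge0}(2^km)^{-1}G(2^{k+1}m),\qquad G(m)\le\sum_{k\ge0}2^{-k}m\,N(2^{-k-1}m).$$

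The first inequality gives $\beta\le1-(1-H)\theta/d$, and the second gives the reverse. The bounds on $\beta$ now follow from Statements 1.1 and 1.2. The last assertion holds because $\bar\theta<2d/(d-1)\le d$ for $d\ge3$. ∎
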